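\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Co}{\mathrm{Co}\,}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Beyond Molecules]{Beyond Molecules: Simultaneous Boundedness of Operators on Coorbit Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
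We determine which operators are bounded on all coorbit spaces with a given weight. The known sufficient condition, that atoms are mapped to molecules, may be violated on a family of blocks subject to a quadratic estimate. It becomes necessary and sufficient once the envelopes are allowed to depend on the coefficients, and in its original form it is necessary only on compact groups. For modulation spaces we prove a sharp converse. An operator that is bounded on all of them is a compact perturbation of an operator in the Sj\"ostrand class, and its Weyl symbol lies in $M^{\infty,r}$ for every $r>2$, but in general not in $M^{\infty,2}$.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to bound an operator on a whole scale of function spaces is to apply it to atoms and to check that the images are molecules. The method goes back to the theory of Hardy spaces \cite{CW} and of Besov--Triebel--Lizorkin spaces \cite{FJ}. Gr\"ochenig and Piotrowski \cite{GP} carried it over to the coorbit spaces $\Co Y$ of an integrable representation $\pi$ of a group $\G$, see \cite{FG,Gr91}. They proved that if the wavelet transforms of the vectors $T\pi(x_i)g$ are dominated by the translates of one integrable envelope, then $T$ is bounded on every $\Co Y$ with the given weight, with a common bound.

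Later work has enlarged the setting of this theorem. Romero, van Velthoven and Voigtlaender \cite{RVV} constructed dual frames that consist of molecules. Van Velthoven and Voigtlaender \cite{VV} extended the theory, including the boundedness theorem, to quasi-Banach spaces and to reducible and projective representations. The hypothesis remains a single envelope. Exact criteria are known for individual Lebesgue-type spaces, through kernel theorems and Schur tests \cite{BGS,HV}, but these do not reach general solid spaces $Y$. As far as we know, it has not been decided whether the envelope is needed, or how much of it is.

In this paper we weaken the hypothesis as far as it can be weakened. Our main results hold for Banach and quasi-Banach spaces on arbitrary second countable groups. Theorem~\ref{thm:blocks} is an explicit criterion: the matrix of $T$ may exceed the envelope on a family of blocks, provided that a weighted sum of the squared $\ell^2$-operator norms of these blocks is finite. Without blocks one gets back the theorem of \cite{GP}. Theorem~\ref{thm:exact} gives a necessary and sufficient condition, in which the envelopes are chosen after the coefficients. Theorem~\ref{thm:strict} shows that this condition is strictly weaker than the molecule condition for every non-compact group and every weight.

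We then turn to the Heisenberg group, where the operators that map atoms to molecules form the weighted Sj\"ostrand class $M^{\infty,1}_w$ \cite{Gr06}. For Banach spaces and polynomial weights we find out how much of the converse of \cite{GP} is true. If the Weyl operator $\sigma^w$ is bounded on all modulation spaces with weight $w$, then it belongs to the Sj\"ostrand class modulo compact operators, and
\[
\sigma\in M^{\infty,r}_w\qquad\text{for every } r>2
\]
(Theorem~\ref{thm:converse}). The range of $r$ is optimal: the conclusion fails for $r=2$, even in the weak-type form (Theorem~\ref{thm:endpoint}). On the side of sufficiency, the block criterion halves the order of smoothing in the Shubin scale that is needed for boundedness on all unweighted modulation spaces, and the new threshold is sharp (Corollary~\ref{cor:shubin}).

Several of the tools are borrowed. The proof of Theorem~\ref{thm:exact} is a soft argument modelled on the orbit construction of Aronszajn and Gagliardo \cite{AG}. The cancellation used for Theorem~\ref{thm:strict} is the one behind the sharpness of Littlewood's $4/3$ inequality. The endpoint example relies on the container lemma \cite{BMS,ST} and on the idea of counting Sidon-type sets in order to exclude them from a random structure \cite{KLRS}.

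Section~2 collects what we need from coorbit theory. Section~3 contains the two boundedness theorems and their comparison with molecules. Section~4 treats modulation spaces and the converse.

\section{Coorbit Space Theory}

We follow \cite{VV}, where the facts quoted in this section can be found. For Banach spaces see also \cite{FG,Gr91,RVV}.

\subsection{Preliminaries and notation}
Let $\G$ be a second countable locally compact group with left Haar measure and modular function $\Delta$. We write $L_xF(y)=F(x\inv y)$, $R_xF(y)=F(yx)$ and $F^\vee(x)=F(x\inv)$. We fix an open, symmetric, relatively compact unit neighborhood $Q$, an exponent $0<p\le 1$, and a measurable, locally bounded, submultiplicative weight $w\ge1$ with
\[
w(x)=w(x\inv)\Delta(x\inv)^{1/p}.
\]
Then $F\mapsto F^\vee$ is an isometry of $L^p_w$. The case considered in \cite{GP} is $p=1$. Constants implicit in $\lesssim$ may depend on the data fixed in this section, but never on the space $Y$.

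\subsection{Function Spaces on $\G$}
Let $\cY$ be the class of all complete, solid, $p$-normed spaces $Y$ of measurable functions on $\G$ such that $\chi_Q\in Y$ and
\begin{equation}\label{eq:control}
\|L_{x\inv}F|Y\|\le w(x)\|F|Y\|,\qquad \|R_xF|Y\|\le w(x)\|F|Y\|.
\end{equation}
Thus, as in \cite{GP}, the weight controls the translations from both sides. If \eqref{eq:control} holds only up to a constant, then the equivalent norm $\sup_{a,y}\|L_{a\inv}R_yF|Y\|/(w(a)w(y))$ puts $Y$ into $\cY$. Hence for $p=1$ the class contains all spaces admitted in \cite{GP}. It always contains $L^\infty_{1/w}$. By completeness, $\|\sum_n|F_n|\,|Y\|^p\le\sum_n\|F_n|Y\|^p$ also for infinite sums.

A family $X=(x_i)_{i\in I}$ is \emph{relatively separated} if $\sum_i\chi_{x_iQ}$ is bounded, and \emph{$U$-dense} if $\G=\bigcup_i x_iU$. For relatively separated $X$, the sequence space $Y_d$ is defined by the norm $\|c|Y_d\|=\|\sum_i|c_i|\chi_{x_iQ}|Y\|$. By \eqref{eq:control} it is contained in $\ell^\infty_{1/w}=(L^\infty_{1/w})_d$, where $w$ is evaluated at the points $x_i$.

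\subsection{Wiener Amalgam Spaces}
Set
\[
F_\sharp(x)=\sup_{xQ}|F|,\qquad F^R_\sharp(x)=\sup_{Qx}|F|,\qquad MF(x)=\sup_{QxQ}|F|.
\]
The spaces $W^R$ and $W$ are defined by $\|F|W^R\|=\|F^R_\sharp|L^p_w\|$ and $\|F|W\|=\|MF|L^p_w\|=\|F_\sharp|W^R\|$. They do not depend on $Q$, and $\|R_yF|W^R\|\le w(y)\|F|W^R\|$. The space $W$ is closed under convolution and under $F\mapsto F^\vee$. If $H\in W$, then $wH_\sharp$ is bounded and vanishes at infinity. For relatively separated $X$ we clearly have
\begin{equation}\label{eq:sample}
\sum_j |H(x\inv x_j)|\,\chi_{x_jQ}\lesssim L_xH_\sharp .
\end{equation}
The next lemma is the convolution relation of \cite[Prop.~5.2]{FG}, with a constant that is uniform in $Y$.

\begin{lemma}\label{lem:conv}
For $Y\in\cY$, $a\in\G$, $0\le H\in W^R$, and any countable families of points $\xi_i$ and scalars $c_i$,
\[
\Big\|\sum_i|c_i|L_{a\xi_i}H\,\Big|Y\Big\|\lesssim w(a\inv)\,\|H|W^R\|\,\Big\|\sum_i|c_i|\chi_{\xi_iQ}\,\Big|Y\Big\| .
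\]
\end{lemma}

\begin{proof}
Choose a symmetric unit neighborhood $U$ with $U^2\subset Q$ and a $U$-dense, relatively separated family $(y_n)$. With $\lambda_n=\sup_{Uy_n\inv}H$ we have $H\le\sum_n\lambda_nR_{y_n}\chi_Q$. For $y\in y_nU$ we have $\lambda_nw(y_n)\lesssim H_\sharp^R(y\inv)w(y)$, so that $\sum_n(\lambda_nw(y_n))^p\lesssim\|H|W^R\|^p$. The function to be estimated is at most $\sum_n\lambda_nL_aR_{y_n}\sum_i|c_i|\chi_{\xi_iQ}$, and \eqref{eq:control} applies.
\end{proof}

\subsection{Coorbit Spaces}
Let $\pi$ be a unitary, possibly projective, representation of $\G$ on $\cH$, and let $V_gf(x)=\langle f,\pi(x)g\rangle$. We fix $g\ne0$ such that $V_g:\cH\to L^2(\G)$ is an isometry and $V_gg\in W$. Let $\cH^1_w=\{f\in\cH:V_gf\in L^1_w\}$, and let $\cR$ be its anti-dual. For $f\in\cR$ the function $|V_gf|$ is continuous, $\|V_gf|L^\infty_{1/w}\|$ is an equivalent norm, and $\langle f,\varphi\rangle=\int V_gf\,\overline{V_g\varphi}$ for $\varphi\in\cH^1_w$. For $Y\in\cY$ the coorbit space is
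\[
\Co Y=\{f\in\cR:(V_gf)_\sharp\in Y\},\qquad \|f|\Co Y\|=\|(V_gf)_\sharp|Y\|.
\]
For the Banach spaces of \cite{GP} one may omit the symbol $\sharp$. Note that $\cR=\Co L^\infty_{1/w}$.

\subsection{Atomic Decomposition and Dual Molecules}
A family $(m_i)_{i\in I}$ is a set of \emph{molecules} if $|V_gm_i|\le L_{x_i}H$ for some $H\in W$. (For $p=1$ the envelopes $H\in W^R$ of \cite{GP} give the same notion, since $H$ may be replaced by $H*|V_gg|$.) Molecules satisfy $\|m_i|\cH^1_w\|\lesssim w(x_i)$ and
\begin{equation}\label{eq:summable}
\sum_i|\langle m_i,\varphi\rangle|\,w(x_i)<\infty\qquad\text{for all }\varphi\in\cH^1_w .
\end{equation}
Condition \eqref{eq:summable} says that $\sum_ic_im_i$ converges unconditionally in the weak$^*$ topology of $\cR$ for all $c\in\ell^\infty_{1/w}$.

By \cite{RVV,VV} there is a unit neighborhood $U$ such that every $U$-dense, relatively separated family $X$ admits molecules $(e_i)$ with
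\begin{equation}\label{eq:frame}
f=\sum_i\langle f,e_i\rangle\pi(x_i)g=\sum_i\langle f,\pi(x_i)g\rangle e_i,\qquad f\in\cR .
\end{equation}
The series converge weak$^*$, and absolutely in $\cH^1_w$ if $f\in\cH^1_w$. We fix a relatively separated family $X$ and molecules $(e_i)$ with these properties, and we call their envelope $\Phi$.

\begin{lemma}\label{lem:frame}
Let $Y\in\cY$.

\textup{(i)} If $(m_i)$ are molecules with envelope $H$, then $\|\sum_ic_im_i|\Co Y\|\lesssim\|H|W\|\,\|c|Y_d\|$.

\textup{(ii)} $\|(\langle f,\pi(x_i)g\rangle)_i|Y_d\|+\|(\langle f,e_i\rangle)_i|Y_d\|\lesssim\|f|\Co Y\|$.
\end{lemma}

\begin{proof}
Since $(V_g\sum_ic_im_i)_\sharp\le\sum_i|c_i|L_{x_i}H_\sharp$, part (i) follows from Lemma~\ref{lem:conv}. The first term in (ii) is controlled by \eqref{eq:sample}. By \eqref{eq:frame} we have $|\langle f,e_i\rangle|\le\sum_j|V_gf(x_j)|\,(\Phi*\Phi^\vee)(x_j\inv x_i)$, so \eqref{eq:sample} and Lemma~\ref{lem:conv} control the second.
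\end{proof}

\section{Molecules and Simultaneous Boundedness}

Throughout this section $T:\cH^1_w\to\cR$ is a bounded operator, and
\[
m_i=T\pi(x_i)g,\qquad A_{ji}=\langle m_i,\pi(x_j)g\rangle .
\]

\begin{definition}
We call $T$ \emph{simultaneously bounded} if it has a weak$^*$-continuous extension to $\cR$, again denoted by $T$, such that
\[
\tn{T}:=\sup_{Y\in\cY}\|T\|_{\Co Y\to\Co Y}<\infty .
\]
\end{definition}

The extension is unique by \eqref{eq:frame}. The next lemma says when it exists.

\begin{lemma}\label{lem:ext}
$T$ has a weak$^*$-continuous extension to $\cR$ if and only if $(m_i)$ satisfies \eqref{eq:summable}. In this case $T(\sum_ic_i\pi(x_i)g)=\sum_ic_im_i$ for all $c\in\ell^\infty_{1/w}$.
\end{lemma}

\begin{proof}
A weak$^*$-continuous extension can be applied termwise to the series $\sum_ic_i\pi(x_i)g$. This gives the formula, and the choice $c_i=w(x_i)$ gives \eqref{eq:summable}. Conversely, under \eqref{eq:summable} the map $\varphi\mapsto\sum_i\overline{\langle m_i,\varphi\rangle}e_i$ is bounded on $\cH^1_w$, by the uniform boundedness principle. Its adjoint is $f\mapsto\sum_i\langle f,e_i\rangle m_i$, which agrees with $T$ on $\cH^1_w$ by \eqref{eq:frame}.
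\end{proof}

We now let the envelope depend on the coefficients.

\begin{definition}
For a measurable function $F$ and $c\in\ell^\infty_{1/w}$ let
\[
\rho(F,c)=\inf\Big(\sum_kw(a_k\inv)^p\,\|H_k|W^R\|^p\Big)^{1/p},
\]
where the infimum runs over all countable families $a_k\in\G$, $0\le H_k\in W^R$ with
\[
|F|\le\sum_k\sum_i|c_i|\,L_{a_kx_i}H_k\quad\text{a.e.}
\]
\end{definition}

Lemma~\ref{lem:conv} yields
\begin{equation}\label{eq:rho}
\|F|Y\|\lesssim\rho(F,c)\,\|c|Y_d\|\qquad\text{for all }Y\in\cY .
\end{equation}

\subsection{The Main Results}
We begin with the explicit criterion.

\begin{theorem}\label{thm:blocks}
Let $0\le H\in W$, and let $J_\nu\times I_\nu\subset I\times I$ be countably many pairwise disjoint finite rectangles. Assume that
\[
|A_{ji}|\le H(x_i\inv x_j)\qquad\text{for all }(j,i)\notin\bigcup_\nu J_\nu\times I_\nu .
\]
Let $\|A_\nu\|$ be the $\ell^2$-operator norm of the block $A_\nu=(A_{ji})_{j\in J_\nu,i\in I_\nu}$, and set
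\[
H_\nu=\min_{J_\nu\times I_\nu}H(x_i\inv x_j),\qquad w_\nu=\max_{J_\nu\times I_\nu}w(x_ix_j\inv).
\]
If all $H_\nu$ are positive and
\[
K^p:=\|H|W\|^p+\sum_\nu\frac{w_\nu^p\,\|A_\nu\|^2}{H_\nu^{2-p}}<\infty ,
\]
then $T$ is simultaneously bounded and $\tn{T}\lesssim K$.
\end{theorem}

\begin{proof}
{\tt Step 1.} Let $c\in\ell^\infty_{1/w}$ be such that the series $(Ac)_j$ converge absolutely. We claim that
\begin{equation}\label{eq:Abound}
\|Ac|Y_d\|\lesssim K\|c|Y_d\|\qquad\text{for all }Y\in\cY .
\end{equation}
Let $c^\nu$ be the restriction of $c$ to $I_\nu$. Blocks with $c^\nu=0$ may be ignored. Put $\tau_\nu=H_\nu\|c^\nu\|_1$. Let $r^\nu_j=|(A_\nu c^\nu)_j|$ if $j\in J_\nu$ and this number exceeds $\tau_\nu$, and let $r^\nu_j=0$ otherwise. For $j\in J_\nu$ we have $\tau_\nu\le\sum_{i\in I_\nu}|c_i|H(x_i\inv x_j)$. Since the rectangles are disjoint, it follows that
\begin{equation}\label{eq:split}
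|(Ac)_j|\le\sum_i|c_i|H(x_i\inv x_j)+\sum_\nu r^\nu_j .
\end{equation}
Using $\|c^\nu\|_2^2\le\|c^\nu\|_1\|c^\nu\|_\infty$ and $\|c^\nu\|_1^{p-1}\le\|c^\nu\|_\infty^{p-1}$, we get
\begin{equation}\label{eq:cheb}
\sum_j(r^\nu_j)^p\le\tau_\nu^{p-2}\|A_\nu\|^2\|c^\nu\|_2^2\le H_\nu^{p-2}\|A_\nu\|^2\|c^\nu\|_\infty^p .
\end{equation}
Choose $i_\nu\in I_\nu$ with $|c_{i_\nu}|=\|c^\nu\|_\infty$. For $j\in J_\nu$ the element $a=x_jx_{i_\nu}\inv$ satisfies $w(a\inv)\le w_\nu$ and
\[
r^\nu_j\chi_{x_jQ}\le\sum_i|c_i|\,L_{ax_i}\Big(\frac{r^\nu_j}{\|c^\nu\|_\infty}\chi_Q\Big).
\]
Multiply \eqref{eq:split} by $\chi_{x_jQ}$ and sum over $j$. We treat the first term by \eqref{eq:sample}, and the second by the last display and \eqref{eq:cheb}. The result is $\rho(\sum_j|(Ac)_j|\chi_{x_jQ},c)\lesssim K$, and \eqref{eq:rho} gives \eqref{eq:Abound}.

{\tt Step 2.} Apply \eqref{eq:Abound} to finitely supported $c$ and $Y=L^\infty_{1/w}$. This gives $\sum_i|A_{ji}|w(x_i)\lesssim Kw(x_j)$. Hence \eqref{eq:Abound} holds for all $c\in\ell^\infty_{1/w}$. Moreover, \eqref{eq:summable} follows by expanding $\varphi=\sum_j\langle\varphi,e_j\rangle\pi(x_j)g$, because these coefficients lie in $\ell^1_w$. So $T$ extends to $\cR$. For $f\in\Co Y$ and $c_i=\langle f,e_i\rangle$ we have $Tf=\sum_j(Ac)_je_j$ by \eqref{eq:frame}. Lemma~\ref{lem:frame} and \eqref{eq:Abound} finish the proof.
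\end{proof}

The mechanism of this proof, an envelope adapted to $c$, accounts for all simultaneously bounded operators.

\begin{theorem}\label{thm:exact}
$T$ is simultaneously bounded if and only if $(m_i)$ satisfies \eqref{eq:summable} and
\[
K:=\sup_{c\in\ell^\infty_{1/w}}\rho\Big(\Big(V_g\sum_ic_im_i\Big)_\sharp\,,\,c\Big)<\infty .
\]
In this case $K\lesssim\tn{T}\lesssim K$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ext} we may assume \eqref{eq:summable}. If $f\in\Co Y$ and $c_i=\langle f,e_i\rangle$, then $Tf=\sum_ic_im_i$. So \eqref{eq:rho} and Lemma~\ref{lem:frame} give $\|Tf|\Co Y\|\lesssim K\|f|\Co Y\|$.

For the converse fix $c\neq0$, and let $Y_c$ be the space of all $F$ with $\|F|Y_c\|:=\rho(F,c)<\infty$. This functional is solid, and its $p$-th power is countably subadditive. By \eqref{eq:rho} it dominates a multiple of the norm of $L^\infty_{1/w}$. Thus $Y_c$ is a complete $p$-normed space. It contains $\chi_Q$: take $a_1=x_i\inv$ with $c_i\ne0$. Replacing $a_k$ by $x\inv a_k$, or $H_k$ by $R_xH_k$, we obtain \eqref{eq:control}. Hence $Y_c\in\cY$. The vector $f=\sum_ic_i\pi(x_i)g$ satisfies $\|f|\Co Y_c\|\le\|V_gg|W\|$, and therefore
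\[
\rho\Big(\Big(V_g\sum_ic_im_i\Big)_\sharp,c\Big)=\|Tf|\Co Y_c\|\le\tn{T}\,\|V_gg|W\| .\qedhere
\]
\end{proof}

\subsection{Comparison with Molecules}
The least envelope of $T$ is the function
\[
H_T(z)=\sup_{x\in\G}|\langle T\pi(x)g,\pi(xz)g\rangle| .
\]
If the $m_i$ are molecules with envelope $H$, then $H_T\in L^p_w$. Indeed, expanding $\pi(x)g$ by \eqref{eq:frame} we find
\[
H_T(z)^p\le\sup_x\sum_i\Phi(x_i\inv x)^pH(x_i\inv xz)^p\lesssim\int_\G M\Phi(y\inv)^p\,MH(y\inv z)^p\,dy ,
\]
where the $i$-th term is compared with the integral over $x\inv x_iQ$. The right-hand side is a convolution of two functions in $L^1_{w^p}$.

\begin{theorem}\label{thm:strict}
If $\G$ is not compact, then there is a simultaneously bounded operator $T$ with $H_T\notin L^p_w$. Consequently, simultaneous boundedness is equivalent to the molecule condition if and only if $\G$ is compact.
\end{theorem}

We prepare the proof with two lemmas, which will be used again in Section~4. Fix an open unit neighborhood $U_0\subset Q$ on which $|V_gg|\ge\|g\|^2/2$.

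\begin{lemma}\label{lem:model}
Assume that $\G$ is unimodular and that $\widetilde Q=\bigcup_xxQx\inv$ is relatively compact. For $\xi_1,\dots,\xi_N\in\G$ and distinct $\eta_1,\dots,\eta_{N'}\in\G$ let
\[
S=\sum_{i,j}b_{ji}\,\langle\,\cdot\,,\pi(\xi_i)g\rangle\,\pi(\eta_j)g .
\]

\textup{(i)} Suppose that the sets $\xi_iQ$ are disjoint, and that for each $c\in\mathbb C^N$ there is a finitely supported $\mu:\G\to[0,\infty)$ with
\[
|(bc)_j|\le\sum_i|c_i|\,\mu(\xi_i\inv\eta_j)\ \text{ for all }j,\qquad\sum_k(\mu(k)w(k))^p\le K^p .
\]
Then $\tn{S}\lesssim K$.

\textup{(ii)} Suppose that $|b_{ji}|w(\xi_i\inv\eta_j)\le1$ for all $i,j$. Suppose also that all $\xi_i\inv\xi_{i'}$ $(i\ne i')$ and $\eta_j\inv\eta_{j'}$ $(j\ne j')$ lie outside a sufficiently large compact set, which depends on $N$ and $N'$. Then $wH_S\gtrsim1$ on $\xi_i\inv\eta_jU_0$ whenever $|b_{ji}|w(\xi_i\inv\eta_j)=1$.
\end{lemma}

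\begin{proof}
(i) Let $c_i=V_gf(\xi_i)$, so that $\sum_i|c_i|\chi_{\xi_iQ}\le(V_gf)_\sharp$. Put $H=\sum_k\mu(k)\chi_{kQ}$. Since $kQ\subset\widetilde Qk$, we have $\|H|W^R\|\lesssim K$. Now
\[
(V_gSf)_\sharp\le\sum_j|(bc)_j|L_{\eta_j}(V_gg)_\sharp,\qquad\sum_j|(bc)_j|\chi_{\eta_jQ}\le\sum_i|c_i|L_{\xi_i}H ,
\]
and we apply Lemma~\ref{lem:conv} twice.

(ii) Let $z\in U_0$ and expand $w(\xi_i\inv\eta_j)\langle S\pi(\xi_i)g,\pi(\eta_jz)g\rangle$ as a sum over $(i',j')$. The term $(i,j)$ has modulus at least $\|g\|^4/2$. By submultiplicativity, the term $(i',j')$ has modulus at most $\psi(\xi_i\inv\xi_{i'})\psi(\eta_{j'}\inv\eta_j)$, where $\psi=w\,(V_gg)_\sharp$. As $\psi$ is bounded and vanishes at infinity, the terms with $(i',j')\ne(i,j)$ add up to at most $\|g\|^4/4$.
\end{proof}

\begin{lemma}\label{lem:baire}
Let $Z$ be $L^p$ or the weak Lebesgue space $L^{2,\infty}$. If $\tn{S_l}\le1$ and $\|wH_{S_l}|Z\|\to\infty$, then $wH_T\notin Z$ for some simultaneously bounded $T$.
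\end{lemma}

\begin{proof}
For $t\in\ell^p$ the series $T_t=\sum_lt_lS_l$ converges in the operator norm of $\cR$. Its sum is weak$^*$-continuous, and $\tn{T_t}\le\|t\|_p$. By Fatou's lemma the sets $\{t:\|wH_{T_t}|Z\|\le n\}$ are closed. If they covered $\ell^p$, then one of them would contain a ball. Since $H_{T_t}\le H_{T_{t_0+t}}+H_{T_{t_0}}$, the norms $\|wH_{S_l}|Z\|$ would be bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
On a compact group every bounded function belongs to $W$, so the $m_i$ are always molecules. Let $\G$ be non-compact.

{\tt Case 1.} Some $a\in\G$ has a conjugacy class that is not relatively compact. The operator $T=\pi(a)$ is simultaneously bounded by \eqref{eq:control}. On the other hand $H_T\ge\|g\|^2/2$ on $\bigcup_xx\inv axU_0$, which has infinite measure.

{\tt Case 2.} All conjugacy classes are relatively compact. Then Lemma~\ref{lem:model} applies, by the following known argument (cf.\ \cite{Li}). Exhaust $\G$ by compact sets $K_n$ such that every compact set lies in one of them. The compact invariant sets $F_n=\{a:xax\inv\in K_n\text{ for all }x\}$ cover $\G$. By Baire's theorem some $V=F_nF_n\inv$ is a compact invariant unit neighborhood. So $\G$ is unimodular. Covering $Q$ by finitely many translates of $V$ shows that $\widetilde Q$ is relatively compact.

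Fix $N$ and let $N'=N^3$. Choose $\xi_1,\dots,\xi_N$ as far apart as Lemma~\ref{lem:model} requires, and such that the sets $\xi_i\inv\widetilde Q$ are disjoint. Take a sequence $\eta_j\to\infty$ and write $w_{ji}=w(\xi_i\inv\eta_j)$. After passing to a subsequence, every quotient $w_{ji}/w_{ji'}$ is monotone in $j$, the $\eta_j$ are far apart, and all the sets $\xi_i\inv\eta_jQ$ are disjoint. Keep the first $N'$ terms and put $b_{ji}=\zeta^{ij}/w_{ji}$, where $\zeta$ is a primitive $N$-th root of unity. Lemma~\ref{lem:model}(ii) gives $\|wH_S|L^p\|\gtrsim N^{4/p}$.

Given $c\ne0$, let $i(j)$ be an index that maximizes $|c_i|/w_{ji}$, and set
\[
\theta_j(i)=\frac{c_i/w_{ji}}{|c_{i(j)}|/w_{j,i(j)}},\qquad\beta_j=\Big|\sum_i\zeta^{ij}\theta_j(i)\Big| .
\]
The phase of $\theta_j(i)$ does not depend on $j$. Its modulus is the minimum of at most $N$ monotone sequences with values in $[0,1]$. Therefore $\sum_j\|\theta_{j+1}-\theta_j\|_1\le N^2$. Split the indices $j$ into $N^2$ runs of length $N$. If $\theta_j$ is replaced on a run by its first value, then Parseval's identity bounds the sum of the $\beta_j$ over this run by $N^{3/2}$. Hence $\sum_j\beta_j\le N^{7/2}+N\cdot N^2$, and $\sum_j\beta_j^p\le N^3(2\sqrt N)^p$ by concavity.

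The function $\mu$ that equals $\beta_j/w_{j,i(j)}$ at $\xi_{i(j)}\inv\eta_j$ and vanishes elsewhere is admissible in Lemma~\ref{lem:model}(i). So $\tn{S}\lesssim N^{3/p+1/2}=o(N^{4/p})$, and Lemma~\ref{lem:baire} completes the proof.
\end{proof}

\begin{remark}
The affine group falls under Case 1. There simultaneous boundedness does not even force $H_T$ to vanish at infinity. A converse in terms of $H_T$ can therefore be expected only for groups that are close to abelian.
\end{remark}

\section{Examples and Applications}

\subsection{The Heisenberg Group and Smoothing Operators}
From now on $\G=\R^{2d}$ acts on $L^2(\R^d)$ by the time-frequency shifts $\pi(x,\omega)f(t)=e^{2\pi i\omega\cdot t}f(t-x)$, and
\[
p=1,\qquad w(z)=(1+|z|)^s,\quad s\ge0 .
\]
The spaces $\Co Y$ are the modulation spaces, and $\cH^1_w=M^1_w=\Co L^1_w$. We choose a Schwartz function $g$ that generates a tight Gabor frame over a lattice $\Lambda=\alpha\Z^{2d}$, see \cite{Gr01}. The matrix of $T$ is $A(y,x)=\langle T\pi(x)g,\pi(y)g\rangle$ for $x,y\in\Lambda$, and
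\begin{equation}\label{eq:gabor}
T=\alpha^{4d}\sum_{x,y\in\Lambda}A(y,x)\,\langle\,\cdot\,,\pi(x)g\rangle\,\pi(y)g .
\end{equation}
Let $\sigma$ be the Weyl symbol of $T$. By \cite[Lemma~3.1]{Gr06}, $H_T$ is, up to a rotation, the supremum over the first variable of the modulus of a short-time Fourier transform of $\sigma$. Thus
\[
\sigma\in M^{\infty,r}_w\iff H_T\in L^r_w ,
\]
and this condition does not depend on the Schwartz window. For $r=1$ it is the molecule condition. If an operator is given by \eqref{eq:gabor} with any matrix such that $|A(y,x)|\le h(y-x)$, then $H_T(z)\lesssim\sum_kh(k)\Psi(z-k)$ for a rapidly decreasing function $\Psi$. Hence
\begin{equation}\label{eq:discrete}
h\in\ell^r_w(\Lambda)\ \Longrightarrow\ \sigma\in M^{\infty,r}_w\qquad(1\le r<\infty).
\end{equation}

Let $M^2_t$ be the modulation space defined by $(1+|\cdot|)^tV_gf\in L^2$. It is the Shubin--Sobolev space of order $t$, that is, the domain of $\mathbf L^{t/2}$ for the harmonic oscillator $\mathbf L$.

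\begin{corollary}\label{cor:shubin}
If $T$ and $T^*$ are bounded from $L^2(\R^d)$ to $M^2_t$ for some $t>d+s$, then $T$ is simultaneously bounded. This is false for $t=d+s$.
\end{corollary}

\begin{proof}
Let $\Lambda_a=\{x\in\Lambda:2^a\le1+|x|<2^{a+1}\}$ for $a\ge0$. We use all the rectangles $\Lambda_a\times\Lambda_b$ and the envelope $H(z)=(1+|z|)^{-2d-s-\varepsilon}$. With $m=\max(a,b)$ we have $\|A_\nu\|\lesssim2^{-tm}$, $w_\nu\lesssim2^{sm}$ and $H_\nu\gtrsim2^{-(2d+s+\varepsilon)m}$. The series in Theorem~\ref{thm:blocks} is dominated by $\sum_m(2m+1)2^{(2d+2s+\varepsilon-2t)m}$, which converges for small $\varepsilon>0$.

For $t=d+s$ there is $f\in M^2_t\setminus M^1_w$. The operator $T=\langle\,\cdot\,,g\rangle f$ satisfies the hypothesis but does not preserve $M^1_w$.
\end{proof}

\begin{example}
Let $Pf(x)=f(-x)$ and $T=P\mathbf L^{-t/2}$. For a Gaussian window $\varphi$, Jensen's inequality gives
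\[
\langle T\pi(z)\varphi,\pi(-z)\varphi\rangle=\langle\mathbf L^{-t/2}\pi(z)\varphi,\pi(z)\varphi\rangle\gtrsim(1+|z|)^{-t}.
\]
So the molecule condition requires $t>2d+s$, whereas $T$ is simultaneously bounded as soon as $t>d+s$.
\end{example}

\begin{remark}
The square in Theorem~\ref{thm:blocks} is optimal for $p=1$. If the convergence of $\sum_\nu w_\nu\|A_\nu\|^qH_\nu^{1-q}$ were sufficient for some $1\le q<2$, then the proof above would cover $s=0$, $t=d$.
\end{remark}

\subsection{The Converse}
For the converse we need neither an extension of $T$ nor a bound that is uniform in $Y$. In this subsection constants may depend on $T$.

\begin{theorem}\label{thm:converse}
Let $T:M^1_w\to\cR$ be bounded. Assume that for each $Y\in\cY$ there is a constant $C_Y$ such that $\|Tf|\Co Y\|\le C_Y\|f|\Co Y\|$ for all finite linear combinations $f$ of the atoms $\pi(x)g$, $x\in\Lambda$. Then the following hold.

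\textup{(i)} $T=T_1+T_2$, where $T_1$ has its symbol in $M^{\infty,1}_w$, hence maps atoms to molecules, and $T_2$ is compact on $L^2(\R^d)$.

\textup{(ii)} The Weyl symbol of $T$ belongs to $M^{\infty,r}_w$ for every $r>2$.
\end{theorem}

We first turn the hypothesis into a single inequality. For sequences $c,b$ on $\Lambda$ let
\[
[c,b]=\sup_{k\in\Lambda}\frac1{w(k)}\sum_{x\in\Lambda}|c(x)|\,|b(x+k)| .
\]

\begin{lemma}\label{lem:test}
Under the hypothesis of Theorem~\ref{thm:converse} there is a constant $K$ with the following property. If $(x_l,y_l)$ are finitely many pairs in $\Lambda\times\Lambda$ such that the $x_l$ are distinct or the $y_l$ are distinct, and if $c,b\ge0$ are finitely supported, then
\begin{equation}\label{eq:test}
\sum_l|A(y_l,x_l)|\,c(x_l)\,b(y_l)\le K[c,b] .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $|\langle Ac,b\rangle|\le K[c,b]$ for finitely supported complex $c,b$. If $\|b|\ell^\infty_{1/w}\|=1$, then
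\[
\|c|\ell^\infty_{1/w}\|\le[c,b]\le\|c|\ell^1_w\| ,
\]
and in general $[c,b]\le\|c|\ell^\infty_{1/w}\|\,\|b|\ell^1_w\|$. If no $K$ exists, we can choose $c_n,b_n$ inductively with $\|b_n|\ell^\infty_{1/w}\|=[c_n,b_n]=1$ and
\[
|\langle Ac_n,b_n\rangle|\ge nB_n^2,\qquad B_n=1+\sum_{m<n}\big(\|c_m|\ell^1_w\|+\|b_m|\ell^1_w\|\big).
\]
The norm $\|c\|_*=\sup_n[c,b_n]/B_n$ defines a solid Banach sequence space on which the shift by $k$ has norm at most $w(k)$. The inequalities above give $\|c_n\|_*\le B_n$, while $\|Ac_n\|_*\ge nB_n$.

Let $Y$ consist of the functions whose essential suprema over the cubes $x+[0,\alpha)^{2d}$, $x\in\Lambda$, form a sequence of finite $\|\cdot\|_*$-norm. After renorming, $Y\in\cY$, and the norm of $Y_d$ is equivalent to $\|\cdot\|_*$. By Lemma~\ref{lem:frame} and the hypothesis, $\|Ac_n\|_*\le C\|c_n\|_*$. This is a contradiction.

Now multiply the entries of $c\ge0$ by independent random signs $\epsilon(x)$. Then $\mathbb E|A(\epsilon c)(y)|\ge|A(y,x)|c(x)$ for every $x$. Adjusting the phases of $b$ gives $\sum_yb(y)|A(\epsilon c)(y)|\le K[c,b]$, and \eqref{eq:test} follows if the $y_l$ are distinct. The other case follows by transposition, since $[c,b]=[b,c]$.
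\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}\textup{(i)}]
By \eqref{eq:test} all row sums and column sums of $|A|$ are at most $K$.

{\tt Step 1.} The function $h_\infty(k)=\limsup_{x\to\infty}|A(x+k,x)|$ belongs to $\ell^1_w$. Indeed, let $k_1,\dots,k_L$ be distinct. Choose $x_l$ with $|A(x_l+k_l,x_l)|\ge h_\infty(k_l)/2$ and put $y_l=x_l+k_l$. If the $|x_l|$ grow fast enough, then the $L^2$ differences $y_l-x_m$ are distinct and $|y_l-x_m|\ge|k_l|$. So $c=\sum_l\delta_{x_l}$ and $b=\sum_lw(k_l)\delta_{y_l}$ satisfy $[c,b]\le1$, and \eqref{eq:test} gives $\sum_lh_\infty(k_l)w(k_l)\le2K$.

{\tt Step 2.} We claim that
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\ \sup_x\sum_{|y-x|>R}|A(y,x)|=0 .
\end{equation}
Suppose not. Since each row and each column is summable, there is $\varepsilon>0$ with the following property: for every $R$ there are a point $x$ and a finite set $F$ such that $\sum_{y\in F}|A(y,x)|\ge\varepsilon$ and $|x|,|y|,|y-x|>R$ for all $y\in F$. Start with $R_0=1$. Choose $(x_n,F_n)$ in this way for $R=3R_{n-1}$, and let $R_n$ be the largest modulus of a point of $F_n\cup\{x_n\}$.

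For $y\in F_n$ and $l=\max(m,n)$ we have $2R_{l-1}<|y-x_m|\le2R_l$. Thus the difference $y-x_m$ determines $l$. For $q>1$ let $c=\sum_{m\le L}q^m\delta_{x_m}$ and $b=\sum_{n\le L}q^{-n}\chi_{F_n}$. For a fixed difference, the index $m=l$ contributes at most $q^L$ to $[c,b]$, and each $m<l$ contributes at most $q^{m-l}$. So $[c,b]\le q^L+(q-1)\inv$. We apply \eqref{eq:test} to the pairs $(x_n,y)$, $y\in F_n$, with $q=L^{1/(2L)}$ and obtain
\[
\varepsilon L\le K\big(\sqrt L+2L/\log L\big).
\]
This is false for large $L$.

{\tt Step 3.} Obtain $A_1$ from $A$ by reducing the modulus of each entry to $\min(|A(y,x)|,h_\infty(y-x))$, and let $A_2=A-A_1$. Then $|A_2|\le|A|$, and every diagonal of $A_2$ tends to zero. Hence the part of $A_2$ with $|y-x|\le R$ is compact on $\ell^2$. The remaining part tends to zero in norm, by \eqref{eq:tail} and Schur's test. So $A_2$ is compact. Insert $A_1$ and $A_2$ into \eqref{eq:gabor} and use \eqref{eq:discrete} with $r=1$.
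\end{proof}

The weight in (ii) is handled by a geometric selection. It combines two familiar devices, a random dyadic grid and the passage to the lighter child in a tree.

\begin{lemma}\label{lem:select}
Among any $n\ge2$ pairs $(x_l,y_l)$ in $\R^{2d}$ with $x_l\ne y_l$ there are $\gtrsim n/\log n$ pairs such that, possibly after interchanging the letters $x$ and $y$,
\begin{equation}\label{eq:select}
|y_l-x_m|\gtrsim|y_l-x_l|\qquad\text{for all selected }l,m .
\end{equation}
\end{lemma}

\begin{proof}
For at least $n/(2d)$ pairs the largest coordinate of $y_l-x_l$ in modulus is the same one. So we may work in $\R$. Define $j=j(l)\in\Z$ by $\frac23<2^{-j}|y_l-x_l|\le\frac43$. Call the pair $l$ good if its midpoint is within $2^j/10$ of the center of a dyadic interval of length $2^{j+1}$. After a uniformly random shift of the dyadic grid this has probability $1/10$. Fix a shift for which a tenth of the pairs are good. For a good pair, $y_l$ and $x_l$ lie in the two different halves $P_l$ and $P_l'$ of that interval, at distance at least $|y_l-x_l|/6$ from their endpoints.

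Let the mass of an interval be the number of points $x_m,y_m$ in it, counted with multiplicity. Interchanging $x$ and $y$ if necessary, we keep half of the good pairs and have $\operatorname{mass}(P_l)\le\operatorname{mass}(P_l')$. At the cost of a factor $O(\log n)$ we may also assume that $2^a\le\operatorname{mass}(P_l)<2^{a+1}$ for a fixed $a$. Then any two of the $P_l$ are equal or disjoint. Indeed, $P_m\subsetneq P_l$ would imply $P_m\cup P_m'\subset P_l$ and so $\operatorname{mass}(P_l)\ge2^{a+1}$.

Mark each of these intervals independently with probability $1/2$. Select $l$ if $P_l$ is marked and $x_l$ lies in no marked interval. This happens with probability at least $1/4$. For selected $l,m$ we have $x_m\notin P_l$, which gives \eqref{eq:select}.
\end{proof}

For finite sets $E,F$ we write
\[
\mult(E,F)=\max_k|F\cap(E+k)|=\mult(F,E).
\]

\begin{proof}[Proof of Theorem~\ref{thm:converse}\textup{(ii)}]
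Let $h(k)=\sup_x|A(x+k,x)|$. By \eqref{eq:test} the function $hw$ is bounded. Suppose that $h(k)w(k)>\lambda$ for $n_0\ge2$ non-zero values of $k$. We show that
\begin{equation}\label{eq:decay}
\lambda\lesssim n_0^{-1/2}(\log n_0)^{5/2}.
\end{equation}
Then $h\in\ell^r_w$ for all $r>2$, and \eqref{eq:discrete} applies.

There are $n_0$ pairs $(x_l,y_l)$ with distinct non-zero differences and with $|A(y_l,x_l)|w(y_l-x_l)>\lambda$. Lemma~\ref{lem:select} selects $n\gtrsim n_0/\log n_0$ of them. Since \eqref{eq:test} is invariant under transposition, we may assume \eqref{eq:select}. It suffices to prove $\lambda\sqrt n\lesssim(\log n)^2$ for large $n$.

Consider any $n'$ of the selected pairs, with distinct $x_l$ or with distinct $y_l$. Let $E$ and $F$ be the sets of their first and second entries. Put $b(y)=\max\{w(y_l-x_l):y_l=y\}$ on $F$ and $b=0$ elsewhere. By \eqref{eq:select} we have $[\chi_E,b]\lesssim\mult(E,F)$, and \eqref{eq:test} gives
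\begin{equation}\label{eq:mult}
\lambda n'\lesssim\mult(E,F).
\end{equation}
If at least $\sqrt n$ pairs share their first entry, or share their second entry, then we use these pairs, and $\mult(E,F)=1$. Assume that this does not occur.

Let $E$ be a random subset of $X_0=\{x_l\}$ that contains each point independently with probability $\theta=n^{-1/2}$, and let $F=\{y_l:x_l\in E\}$. Since $1-(1-\theta)^m\ge\theta m/2$ for $m\le\sqrt n$, we have $\mathbb E|F|\ge\sqrt n/2$.

For fixed $k$ form a graph $\Gamma_k$ on $X_0$ by joining $x_l$ to $y_l-k$ whenever $y_l-k\in X_0\setminus\{x_l\}$. It has at most $n$ edges and degrees at most $2\sqrt n$. Each edge comes from at most two pairs, and at most one pair has $y_l-k=x_l$. Hence $|F\cap(E+k)|\le2e_k+1$, where $e_k$ is the number of edges of $\Gamma_k$ inside $E$.

Let $t=\lceil\log n\rceil$. The probability that some vertex has $t$ neighbors in $E$ is at most $n2^t/t!$. The probability that $E$ contains $t$ disjoint edges is at most $(n\theta^2)^t/t!=1/t!$. If neither happens, then $e_k\le2t^2$. At most $n^2$ of the graphs $\Gamma_k$ have an edge. So for large $n$ we have $\mult(E,F)\le4t^2+1$ with probability at least $1-1/n$. Since $|F|\le n$, there is an outcome with this bound and with $|F|\ge\sqrt n/2-1$. For each $y\in F$ take one pair with $y_l=y$ and $x_l\in E$. Then \eqref{eq:mult} yields $\lambda\sqrt n\lesssim(\log n)^2$.
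\end{proof}

\subsection{The Critical Exponent}
It remains to decide the case $r=2$.

\begin{theorem}\label{thm:endpoint}
There is a simultaneously bounded operator $T$ such that $wH_T\notin L^{2,\infty}(\R^{2d})$. In particular, its Weyl symbol does not belong to $M^{\infty,r}_w$ for any $r\le2$.
\end{theorem}

The operator is built from $J$ reflections of intervals of length $N$, perturbed at random on $J$ different scales. Each of them has norm $O(\sqrt N)$. The point is that no sequence $c$ can be nearly extremal for two of them at once.

We use the container lemma \cite[Prop.~3.1]{BMS}, see also \cite{ST} and \cite[Lemma~2.1]{NP}. A set of vertices is called independent if it contains no edge.

\begin{proposition}\label{prop:container}
For $k\in\mathbb N$ and $C>0$ there is $\delta>0$ with the following property. Consider a $k$-uniform hypergraph on $V$ with $e\ge1$ edges, counted with multiplicity, and let $1/|V|\le\tau<1$. Suppose that for $1\le l\le k$ every set of $l$ vertices lies in at most $C\tau^{l-1}e/|V|$ edges. Then every independent set $F$ has a subset $F_0$ with $|F_0|\le k\tau|V|$ and $F\subset F_0\cup V'$, where $V'\subset V$ depends only on $F_0$ and $|V'|\le(1-\delta)|V|$.
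\end{proposition}

Fix an integer $J\ge2$. Let $N$ be sufficiently large in terms of $J$, and put
\begin{gather*}
t=J^3,\qquad B=14t+6,\qquad M=(J+1)N,\\
\ell=\log N,\qquad q=\lfloor\sqrt N/\ell\rfloor,\qquad q'=\lfloor q/\ell\rfloor .
\end{gather*}
Then $M/q'\le q\ell^4$. Intervals are now intervals of integers, and $r_{E\pm F}(v)$ is the number of pairs $(x,y)\in E\times F$ with $x\pm y=v$. We shall use the identity $\sum_vr_{E+F}(v)^2=\sum_vr_{E-F}(v)^2$.

\begin{lemma}\label{lem:count}
Let $E\subset[-M,M]$, $|E|=q'$ and $r_{E+E}\le\kappa$. Then at most $(\kappa\ell^B)^q$ sets $F\subset[-M,M]$ satisfy $|F|=q$ and $\mult(E,F)\le t$.
\end{lemma}

\begin{proof}
Let $P=\{v:r_{E-E}(v)>q'\ell^{-7t}\}$. This set is symmetric and contains $0$. Since $\sum_vr_{E-E}(v)^2\le\kappa q'^2$, we have $|P|\le\kappa\ell^{14t}$. Consider a set $V\subset[-M,M]$ with
\begin{equation}\label{eq:large}
|V|\ge20(t+1)\kappa\ell^{14t}M/q' .
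\end{equation}
Then $D=\lfloor|V|q'/(10M)\rfloor\ge2(t+1)|P|$. The sets $V\cap(E+k)$ have total size $|V|q'$, and at most $5M$ of them are non-empty. Split each of them into blocks of $D$ points, discarding fewer than $D$ points. This produces at least $|V|q'/(2D)$ blocks.

As edges we take, in every block, all subsets of size $t+1$ in which no two points differ by an element of $P$. A block contributes at least $(D/2)^{t+1}/(t+1)!$ edges, so $e\ge c_t|V|q'D^t$ with $c_t>0$. A vertex lies in at most $q'$ blocks, hence in at most $q'D^t$ edges. Two points of an edge lie together in at most $q'\ell^{-7t}$ blocks. So a set of $l\ge2$ vertices lies in at most $q'\ell^{-7t}D^{t+1-l}$ edges. Proposition~\ref{prop:container} therefore applies with $\tau=1/(D\ell^7)$ and $C=1/c_t$. Here
\[
1\le\tau|V|\le20M/(q'\ell^7)\le20q/\ell^3 .
\]

If $\mult(E,F)\le t$, then $F\cap V$ is independent. Start with $V=[-M,M]$ and replace $V$ by $V'$ as long as \eqref{eq:large} holds. There are $O_t(\ell)$ rounds, and in each round there are $\exp(O_t(q/\ell^2))$ possibilities for $F_0$. So there are at most $2^q$ outcomes. The outcome determines a set that contains $F$, namely the last $V$ together with all the sets $F_0$, and this set has at most $\kappa\ell^{14t+5}q$ elements. The number of sets $F$ is thus at most $2^q(3\kappa\ell^{14t+5})^q\le(\kappa\ell^B)^q$.
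\end{proof}

\begin{lemma}\label{lem:reflect}
There are a set $X_0\subset[1,M]$ with $|X_0|\ge JN/200$ and a map $y:X_0\to[-M,0]$ such that $x\mapsto y(x)$ and $x\mapsto y(x)-x$ are injective and the following holds. For each $c:X_0\to[0,\infty)$ there is $\mu:[-2M,0]\to[0,\infty)$ with $\sum_k\mu(k)\le10\sqrt N$ and
\begin{equation}\label{eq:cover}
c(x)\le\sum_{x'\in X_0}c(x')\,\mu(y(x)-x')\qquad\text{for all }x\in X_0 .
\end{equation}
\end{lemma}

\begin{proof}
For $1\le j\le J$ let $I_j=(jN,(j+1)N]$ and $h_j=\lceil\ell^B\rceil^{9^j}$. For $x\in I_j$ choose $\beta(x)$ uniformly in $[1,h_j]$, independently for all $x$, and put
\[
y(x)=\beta(x)-x .
\]

{\tt Step 1.} With probability tending to $1$ as $N\to\infty$, the following does not occur:
\begin{itemize}
\item[$(*)$] for some $i<j$ there are sets $E_i\subset I_i$ and $E_j\subset I_j$ of size $q$, on each of which $y$ is injective, with $\mult\big(E_i\cup E_j,\,y(E_i\cup E_j)\big)\le t$.
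\end{itemize}
Suppose that $(*)$ holds. Choose $E'\subset E_i$ of size $q'$ and let $F'=y(E')$. Let $x,x'\in E'$. If $x+x'=v$, then $y(x')-x=\beta(x')-v$. If $y(x)+y(x')=v$, then $y(x)-x'=v-\beta(x')$. In both cases the difference takes at most $h_i$ values, each of them at most $t$ times. So $r_{E'+E'}\le th_i$ and $r_{F'+F'}\le th_i$.

Apply Lemma~\ref{lem:count} to $E'$ to count the sets $y(E_j)$, and to $F'$ to count the sets $E_j$. There are at most $(2M+1)^{2q'}\le e^{4q}$ possibilities for $(E',F')$, and $\ell^B\le h_i$. Hence $(E_j,y(E_j))$ belongs to a deterministic family of at most $(e^2th_i^2)^{2q}$ pairs $(E,F)$ with $E\subset I_j$, $|E|=|F|=q$ and $\mult(E,F)\le t$.

For a fixed such pair, $\sum_vr_{E+F}(v)^2\le tq^2$. The inequality of arithmetic and geometric means and the Cauchy--Schwarz inequality give
\[
\mathbb P\big(y(E)\subset F\big)\le\Big(\frac1{qh_j}\sum_{v=1}^{h_j}r_{E+F}(v)\Big)^q\le\Big(\frac t{h_j}\Big)^{q/2}.
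\]
Since $h_j\ge h_i^9$, the probability of $(*)$ is at most $J^2(e^8t^5/h_1)^{q/2}$, which tends to $0$.

{\tt Step 2.} Let $X_0$ be the set of those $x$ for which no $x'\ne x$ satisfies $y(x')=y(x)$ or $y(x')-x'=y(x)-x$. Let $x\in I_j$ have distance more than $h_J$ from the ends of $I_j$, and condition on $\beta(x)$. At most $2h_j$ points $x'$ can cause a coincidence. They do so independently, each with probability at most $2/h_j$. So $x\in X_0$ with probability at least $(1-2/h_j)^{2h_j}>1/60$. Thus $\mathbb E|X_0|\ge JN/100$, and $|X_0|\ge JN/200$ with probability at least $1/200$. Fix such an outcome for which $(*)$ fails.

{\tt Step 3.} We may assume that $\max c=c(x_*)=1$. We construct $\mu$ as a sum of several parts, and we call the total mass of a part its cost. A single point $x$ can be made to satisfy \eqref{eq:cover} at cost $c(x)$, by placing this mass at $y(x)-x_*$.

More generally, let $Z\subset X_0$, let $c\le\eta$ on $Z$, and suppose that $y(Z)-Z$ has at most $m$ elements. Then all points of $Z$ can be treated at cost
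\begin{equation}\label{eq:cost}
2\sqrt{\eta m}.
\end{equation}
To see this, let $\gamma=\sum_Zc$, which we may assume to be positive, and place the mass $\theta=\sqrt{\eta/m}$ at each point of $y(Z)-Z$. This settles the points with $c(x)\le\theta\gamma$. The others are treated one at a time, at total cost at most $\sum_Zc^2/(\theta\gamma)\le\eta/\theta$.

The interval $[-2M,0]$ has at most $4JN$ points. So by \eqref{eq:cost} the points with $c(x)\le1/J$ cost at most $4\sqrt N$. Let $Z=\{x:c(x)>1/J\}$. If $|Z|\ge J^2\sqrt N$, then $\sum c\ge J\sqrt N$, and the constant function $\mu=1/(J\sqrt N)$ treats all points at cost $4\sqrt N$. So let $|Z|<J^2\sqrt N$.

As long as some translate $Z+k$ contains $y(x)$ for more than $t$ untreated points $x\in Z$, we place the mass $J$ at $k$, which treats these points. This costs at most $J|Z|/t\le\sqrt N$. The remaining set $Z'$ satisfies $\mult(Z',y(Z'))\le t$. Since $(*)$ fails, all the sets $Z'\cap I_j$ except at most one have fewer than $q$ points. These cost at most $Jq\le\sqrt N$ together. For the exceptional set we use \eqref{eq:cost} with $\eta=1$ and $m=3N$. The total cost is at most $(4+1+1+2\sqrt3)\sqrt N\le10\sqrt N$.
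\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Take $X_0$ and $y$ from Lemma~\ref{lem:reflect}. Choose $u\in\R^{2d}$ with $|u|$ large. Then choose $v\in\R^{2d}$ so large that $\frac12\le w(ku+v)/w(v)\le2$ for $|k|\le2M$. For $x\in X_0$ let $\xi_x=xu$ and $\eta_x=y(x)u+v$, and put
\[
S=\sum_{x\in X_0}\frac1{w(\eta_x-\xi_x)}\,\langle\,\cdot\,,\pi(\xi_x)g\rangle\,\pi(\eta_x)g .
\]
Given $c$, let $\mu$ satisfy \eqref{eq:cover} for $|c|$. The function $ku+v\mapsto2\mu(k)/w(v)$ is admissible in Lemma~\ref{lem:model}(i) with $K=40\sqrt N$. Hence $\tn{S}\lesssim\sqrt N$.

By Lemma~\ref{lem:model}(ii) we have $wH_S\gtrsim1$ on the $|X_0|$ disjoint sets $\eta_x-\xi_x+U_0$. So $\|wH_S|L^{2,\infty}\|\gtrsim\sqrt{JN}$. The constants do not depend on $J$, and Lemma~\ref{lem:baire} gives the operator $T$. Finally, $M^{\infty,r}_w\subset M^{\infty,2}_w$ for $r\le2$, and $L^2\subset L^{2,\infty}$.
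\end{proof}

\begin{remark}
Theorems~\ref{thm:converse} and \ref{thm:endpoint} determine the range of exponents $r$ completely. They also show that an unbounded factor such as $(\log n_0)^{5/2}$ cannot be omitted from \eqref{eq:decay}. We have not determined the optimal such factor, nor the critical exponent for $p<1$ or for weights of faster than polynomial growth.
\end{remark}

\end{document}
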